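\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\head}[1]{\emph{\textbf{#1}.}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title{Coupled Quasinormal Modes and Environmental Instability of Charged Letelier Black Holes with Perfect-Fluid Dark Matter and Quintessence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the fully coupled gravitational, electromagnetic and matter perturbation equations of charged Letelier black holes with perfect-fluid dark matter (PFDM) and quintessence, for $\Lambda=0$ and in anti-de Sitter (AdS) space. Their energy is a weighted sum of squares, in which gravity acts as one more cloud of strings. Although the known test-field modes of this geometry are damped, the coupled system is unstable if each source keeps its equation of state. For every quintessence normalization $\sigma>0$ we prove that there are growing modes with ${\rm Im}\,\varpi=\sqrt{|3\omega+1|/2}\,\Omega_c(\ell+\frac12)-(n+\frac12)\lambda+O(1/\ell)$, where $\Omega_c$ and $\lambda$ are the angular velocity and Lyapunov exponent of the photon sphere. This holds for either sign of the PFDM parameter $\beta$, for $\Lambda=0$ and for AdS black holes with $\Omega_c^2>|\Lambda|/3$. For $\beta\le0$ the black hole is linearly stable if and only if $\sigma=0$. For $\Lambda=0$, with strings and quintessence both present, every multipole $\ell\ge1$ is unstable when $\beta\le0$, and also for the reference parameters with $\beta>0$ used in earlier work. No shear rigidity of the separate sources removes the dipole mode. In contrast, locking the neutral sources into one rigid medium stabilizes all multipoles under an explicit condition on the background. The same metric can therefore be stable or unstable, depending on the response of its matter.
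\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A perturbed black hole responds at a discrete set of complex frequencies, its quasinormal modes (QNMs)~\cite{Kokkotas,Berti}. Their real parts set the pitch of the ringdown, and the signs of their imaginary parts decide whether the background survives.

Three sources are widely used to give a static black hole an environment: Letelier's cloud of strings~\cite{Letelier}, Kiselev's quintessence~\cite{Kiselev,Visser} and perfect-fluid dark matter (PFDM)~\cite{LiYang}. The charged solution containing all three is given in Ref.~\cite{EslamPanah}. Gurtas Dogan, Guvendi and Hassanabadi~\cite{GGH} computed its scalar QNMs for $\Lambda\le0$ and its test-Maxwell QNMs for $\Lambda=0$. All of those modes are damped. They left open the stability of the coupled system, together with the construction of a perturbation model for the sources.

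Related geometries have been examined in several ways. Recent ringdown studies of Kiselev-type black holes include Refs.~\cite{Garzon,Palomino}, and a nonperturbative brane instability in AdS was found in Ref.~\cite{XiaOng}. Coupled axial perturbations were treated for a dust-like Kiselev source in Ref.~\cite{WangGuGuo}, and for the hedgehog black holes of Ref.~\cite{Bahamonde} in Ref.~\cite{Nashed}. The closest work concerns one nonlinear electromagnetic field. Moreno and Sarbach~\cite{MS} derived its master equations, gave sufficient conditions for stability, and proved that a negative squared angular speed produces growing modes at large $\ell$; see also Refs.~\cite{Nomura,DeFelice}. Ezzaki \emph{et al.}~\cite{Ezzaki} obtained the term linear in $\ell$ of the largest growth rate for a family of such black holes. The Kiselev metric solves power-Maxwell theory~\cite{Dariescu}, so the large-$\ell$ instability of that one-source model is implicit in these papers, and we do not claim the mechanism as new. The geometry of Ref.~\cite{GGH}, however, has four independent sources, one of which has negative inertia for $\beta>0$, and it has a cosmological horizon or an AdS boundary.

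We treat that system analytically. Our reduction follows Ref.~\cite{MS} and extends it to any number of sources with arbitrary shear moduli. Its outcome is an exact sum-of-squares energy, which amounts to a closed-form matrix $S$-deformation in the sense of Refs.~\cite{KI,Kimura}. From it we obtain three results that, to our knowledge, are new. The first is an instability of every multipole for $\Lambda=0$, including a dipole mode that does not depend on the shear moduli. The second is the ladder of growing overtones at large $\ell$, with an error that vanishes as $\ell\to\infty$. It applies to all 33 of the 35 parameter sets of Ref.~\cite{GGH} that contain quintessence. The third is a matter model in which black holes with quintessence are stable in all multipoles and both parities.

The paper is organized as follows. Section~\ref{sec:geometry} specifies the geometry and the matter action, and Sec.~\ref{sec:pert} derives the coupled equations. Growing modes are constructed for $\Lambda=0$ in Sec.~\ref{sec:zero}, and at large $\ell$ in both regimes in Sec.~\ref{sec:eik}. Section~\ref{sec:stable} identifies stable configurations, and Sec.~\ref{sec:conc} summarizes the results and their limits.

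\section{The spacetime}
\label{sec:geometry}

The background is $ds^2=-f\,dt^2+dr^2/f+r^2\Omega_{AB}dy^Ady^B$, with $\Omega_{AB}$ the unit sphere metric and~\cite{EslamPanah}
\begin{equation}
f=1-\alpha-\frac{2m_0}{r}-\frac{\Lambda r^2}{3}+\frac{q^2}{r^2}+\frac{\beta}{r}\ln\frac{r}{|\beta|}-\sigma r^{2\eta},
\qquad \eta\equiv-\frac{3\omega+1}{2}.
\label{eq:f}
\end{equation}
We take $0\le\alpha<1$, $\sigma\ge0$, $\Lambda\le0$ and $-1<\omega<-1/3$, so that $0<\eta<1$. Horizons are assumed nondegenerate. The exterior is $r_+<r<r_c$ when $\Lambda=0$ and $\sigma>0$. Otherwise it is $r>r_+$, with $r_+$ the largest zero of $f$.

\subsection{Units and choice of parameters}

We use geometrized units and absorb $8\pi$ into the stress tensor. The reference set of Ref.~\cite{GGH} is
\begin{equation}
m_0=1,\quad \alpha=0.1,\quad \beta=0.2,\quad q=0.4,\quad \sigma=0.02,\quad \eta=\tfrac12,
\label{eq:ref}
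\end{equation}
with $\Lambda=0$ or $\Lambda=-0.03$. For $\Lambda=0$ its horizons are $r_+=1.706$ and $r_c=43.96$.

Indices $a,b$ refer to the $(t,r)$ plane, with metric $g_{ab}$, derivative $\nabla_a$ and wave operator $\Box$. We write $r_a=\nabla_ar$ and $F=f/r^2$. A prime means $d/dr$, and $x$ is the tortoise coordinate, $dx=dr/f$.

\subsection{Matter content}
\label{sec:matter}

The metric fixes the stress tensor of the sources but not their response to a perturbation, so we need an action. We describe each neutral source as a fluid of strings~\cite{Letelier2} and allow it to resist shear, as in relativistic elasticity~\cite{Carter,Alberte}.

A map $\phi_i$ from spacetime to the unit sphere labels the strings of source $i$. Let $b_1,b_2$ be the nonzero eigenvalues of the pulled-back metric $\phi_i^*\Omega$. Any isotropic first-derivative Lagrangian of this map is a function of the density $\nu_i=\sqrt{b_1b_2}$ and the shear $s_i=(b_1+b_2)/(2\nu_i)-1$. On the background $\phi_i^A=y^A$ and $\nu_i=1/r^2$, and $s_i$ is of second order in perturbations. It therefore suffices to take
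\begin{equation}
\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big\{\mathcal R-2\Lambda-\cF_{\mu\nu}\cF^{\mu\nu}-2\sum_i\big[\rho_i(\nu_i)+\mu_i(\nu_i)s_i\big]\Big\}.
\label{eq:action}
\end{equation}
Through first order, each source has
\begin{equation}
T_{\mu\nu}=-\rho\,g_{\mu\nu}+(\rho+P_t)\Pi_{\mu\nu}+\frac{\mu}{\nu}(\phi^*\Omega)^{\rm TF}_{\mu\nu},
\qquad P_t=\nu\frac{d\rho}{d\nu}-\rho .
\label{eq:T}
\end{equation}
Here $\Pi$ projects on the plane normal to the string worldsheets, and TF denotes the trace-free part in that plane. The shear moduli $\mu_i$ do not affect the background. We define the inertia, stiffness and rigidity of a source by
\begin{equation}
W_i=r^2(\rho_i+P_{t,i}),\qquad \kappa_i=r^2\nu\frac{dP_{t,i}}{d\nu}=-\tfrac12rW_i',\qquad \tau_i=r^2\mu_i .
\end{equation}
The sources of Eq.~\eqref{eq:f} are the power laws of Table~\ref{tab:src}. Since the other matter is neutral, duality lets us take the charge to be magnetic. With $\rho=\sum_i\rho_i$, where sums now include the Maxwell field with $\tau_q=0$, the background equations are
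\begin{equation}
\nabla_a\nabla_br=\tfrac12f'g_{ab},\qquad (rf)'=1-r^2(\rho+\Lambda),\qquad 1-f+\tfrac12r^2f''=\sum_iW_i .
\label{eq:bg}
\end{equation}

\begin{table}[tbp]
\caption{The sources. Each obeys $P_{t,i}=c_i\rho_i$ and $\kappa_i=c_iW_i$. Absent sources are omitted from all sums.}
\label{tab:src}
\begin{tabular}{lcccc}\hline\hline
source & $i$ & $\rho_i$ & $W_i$ & $c_i$\\\hline
Maxwell & $q$ & $q^2\nu^2$ & $2q^2/r^2$ & $1$\\
PFDM & $\beta$ & $-\beta\nu^{3/2}$ & $-3\beta/(2r)$ & $1/2$\\
strings & $\alpha$ & $\alpha\nu$ & $\alpha$ & $0$\\
quintessence & $\sigma$ & $(1+2\eta)\sigma\nu^{1-\eta}$ & $(1-\eta)(1+2\eta)\sigma r^{2\eta}$ & $-\eta$\\
\hline\hline\end{tabular}
\end{table}

We call the case $\tau_i=0$ the \emph{fluid model}. In it every source is separately conserved and keeps its equations of state, $P_r=-\rho$ and $P_t=c_i\rho$, when perturbed.

\section{Perturbation equations}
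\label{sec:pert}

We now perturb the metric, the Maxwell field and all the sources together. Spherical perturbations leave the maps $\phi_i$ unchanged, and the field equations then allow only shifts of the mass and charge. We therefore take a harmonic $Y$ with $\ell\ge1$ and define
\begin{equation}
L=\ell(\ell+1),\qquad W_0=\tfrac12(L-2),\qquad \cW=W_0+\sum_iW_i,\qquad H=L-2f+rf' .
\end{equation}
The index $I$ runs over $0$ and the sources, with $c_0=\kappa_0=0$. Equation~\eqref{eq:bg} gives $(rH)'=2\cW$. Since $H(r_+)>0$, we have $H>0$ in the exterior whenever $\sum_iW_i\ge0$. Explicitly,
\begin{equation}
H=L-2+2\alpha+\frac{6m_0}{r}-\frac{4q^2}{r^2}+\frac\beta r\Big(1-3\ln\frac r{|\beta|}\Big)+\frac{2W_\sigma}{1+2\eta},
\label{eq:H}
\end{equation}
so $H>0$ also holds for any parameters at large $\ell$. These are the only cases we need.

\subsection{Polar sector}

\head{Field equations} In the Regge--Wheeler gauge,
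\begin{equation}
\delta g_{ab}=h_{ab}Y,\qquad \delta g_{AB}=r^2kY\Omega_{AB},\qquad \delta\phi_i^A=\chi_iY^A ,
\end{equation}
where $Y_A=\partial_AY$ and sphere indices are raised with $\Omega$. Let $h=h^a{}_a$, and let $Y_{AB}$ be the trace-free Hessian of $Y$. The general Maxwell perturbation in this sector is the Lie derivative of $\cF$ along $\chi_qY^A$, so that field behaves as one more source. Equation~\eqref{eq:T} gives
\begin{equation}
r^2(\delta\rho_i,\delta P_{t,i})=-(W_i,\kappa_i)(L\chi_i+k)Y,\qquad
\delta T_{aA}=W_i\nabla_a\chi_iY_A,\qquad \delta T^{\rm TF}_{AB}=2\tau_i\chi_iY_{AB}.
\label{eq:dT}
\end{equation}
The equation of motion of each source is the angular component of its conservation law,
\begin{equation}
\nabla^a(r^2W_i\nabla_a\chi_i)=\kappa_i(L\chi_i+k)-\tfrac12W_ih+(L-2)\tau_i\chi_i .
\label{eq:matter}
\end{equation}
For the fluid model these equations do not rely on the action. For a general tilt $\delta\Pi_{aA}=r^2\xi_aY_A$, conservation along the $(t,r)$ plane reads $\nabla_a[\delta\rho/(\rho+P_t)+kY]=-L\xi_aY$. This forces $\xi_a$ to be a gradient and reproduces Eq.~\eqref{eq:dT}.

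Write the components of $\delta(G_{\mu\nu}+\Lambda g_{\mu\nu}-T_{\mu\nu})$ as $E_{ab}Y$, $E_aY_A$ and $r^2E_\flat Y\Omega_{AB}+E_\sharp Y_{AB}$. With $R=r(1+kY/2)$ and $\Delta$ the unit-sphere Laplacian, the standard covariant expressions~\cite{GS,MP} can be arranged as
\begin{align}
E_\sharp&=-\tfrac12h-2\sum_i\tau_i\chi_i\qquad(\ell\ge2),\label{eq:sharp}\\
2E_a&=\nabla^bh_{ab}-\nabla_ah+\frac{r_a}{r}h-\nabla_ak-2\sum_iW_i\nabla_a\chi_i,\label{eq:Ea}\\
E_{ab}Y&=\delta\Big\{\frac2R(g_{ab}\Box R-\nabla_a\nabla_bR)+g_{ab}\Big[\frac{(\nabla R)^2-1+\Delta\ln R}{R^2}+\rho+\Lambda\Big]\Big\}
+\frac{L}{2r^2}(h_{ab}-g_{ab}h)Y .\label{eq:Eab}
\end{align}
In the last line $\delta$ also acts on the two-metric. By Eq.~\eqref{eq:bg}, the trace $E=E^a{}_a$ is
\begin{equation}
rE=r\Box k+4r^a\nabla_ak-2r^b\nabla^ah_{ab}+r^a\nabla_ah
-\frac2r\Big[r^ar^bh_{ab}+\cW k+\frac{L+2rf'}{4}h+L\sum_iW_i\chi_i\Big].
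\label{eq:trace}
\end{equation}

\head{Reduction} Put $Z_a=r^bh_{ab}-r\nabla_ak$ and $X=\frac12(L-H)k-r^aZ_a$, so that $\delta[(\nabla R)^2-f(R)]=XY$. Contracting Eq.~\eqref{eq:Eab} with $\nabla^bR$, and separately combining Eqs.~\eqref{eq:Ea} and~\eqref{eq:trace}, we find
\begin{align}
-r^2r^b(E_{ab}-g_{ab}E)&=\nabla_a(rX)-\frac L2\Big[r^bh_{ab}+r_a\Big(k+2\sum_iW_i\chi_i\Big)\Big],\label{eq:A}\\
-2r^aE_a-rE&=\frac{\nabla^a(r^2Z_a)}{r^2}+\frac{Hh}{2r}+\frac{2\cW k}{r}+2\sum_iW_i\Big(r^a\nabla_a\chi_i+\frac{L\chi_i}{r}\Big).\label{eq:B}
\end{align}
The master variables and their modified derivative are
\begin{equation}
\psi_0=\frac{k-2X/L}{H},\qquad \psi_i=\chi_i+\psi_0,\qquad \Theta=\sum_IW_I\psi_I,\qquad
D_a\psi_I=\nabla_a\psi_I+\frac{2\Theta}{rH}r_a .
\end{equation}
Note that $\sum_iW_i\chi_i=\Theta-\cW\psi_0$ and $\nabla_a\chi_i=D_a\psi_i-D_a\psi_0$. Because $(rH)'=2\cW$, the right side of Eq.~\eqref{eq:A} equals $-\frac L2(Z_a+rHD_a\psi_0)$. Its vanishing and the definition of $\psi_0$ give
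\begin{equation}
Z_a=-rHD_a\psi_0,\qquad k=L\psi_0+2rr^aD_a\psi_0 .
\label{eq:Zk}
\end{equation}
Let $\cJ=rr^a\sum_IW_ID_a\psi_I+L\Theta$. Substituting Eq.~\eqref{eq:Zk} into Eq.~\eqref{eq:B}, and then both into Eq.~\eqref{eq:matter} with $rW_i'=-2\kappa_i$, yields
\begin{align}
\nabla^a(r^2D_a\psi_0)&=\frac{2\cJ}{H}+\frac h2,\label{eq:m0}\\
\nabla^a(r^2W_iD_a\psi_i)&=\frac{2W_i\cJ}{H}+L\kappa_i\psi_i+(L-2)\tau_i(\psi_i-\psi_0).\label{eq:mi}
\end{align}
For $\ell\ge2$, Eq.~\eqref{eq:sharp} sets $h=-4\sum_i\tau_i(\psi_i-\psi_0)$. The system then consists of the Euler--Lagrange equations of
\begin{equation}
\mathcal L=-\sum_Ir^2W_I\,D^a\psi_ID_a\psi_I-L\sum_i\kappa_i\psi_i^2-\frac{2L}{H}\Theta^2-(L-2)\sum_i\tau_i(\psi_i-\psi_0)^2 .
\label{eq:Lag}
\end{equation}
Gravity enters exactly as a string cloud of strength $W_0$.

For $\ell=1$ we have $W_0=0$. Equations~\eqref{eq:mi} then close on the $\psi_i$, still follow from Eq.~\eqref{eq:Lag}, and do not contain $\tau_i$. The residual gauge vector $(-r^2\nabla^a\xi\,Y,\ \xi Y^A)$ shifts $\chi_i$ by $\xi$ and $\psi_0$ by $-\xi$. Thus the $\psi_i$ are gauge invariant, we may set $\psi_0=0$, and Eq.~\eqref{eq:m0} only determines $h$.

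\head{Reconstruction} To prove instability we also need every solution of the master system to solve all the Einstein equations. Given the $\psi_I$, define $k$ and $h_{ab}$ by Eq.~\eqref{eq:Zk} and the value of $h$. Then Eq.~\eqref{eq:matter} holds, $E_\sharp Y_{AB}=0$, and Eqs.~\eqref{eq:A} and~\eqref{eq:B} give $E_{ab}=Er_ar_b/f$ and $r^aE_a=-rE/2$. The Bianchi identities are
\begin{equation}
\nabla^b(r^2E_{ab})=LE_a+2rr_aE_\flat,\qquad \nabla^a(r^2E_a)=-r^2E_\flat .
\end{equation}
The $t$ component of the first gives $E_t=0$. The second gives $E_\flat=(r^3E)'/(2r^2)$. In the $r$ component of the first, the derivatives of $E$ now cancel and leave $HE=0$. Hence all components vanish.

With $\vartheta=\Theta/H$, the metric perturbation is
\begin{align}
h_{ab}={}&2\nabla_{(a}\big(r^2\nabla_{b)}\psi_0\big)+8r\,r_{(a}\nabla_{b)}\vartheta-2\big[2rr^c\nabla_c\vartheta+(H-2rf')\vartheta\big]g_{ab}\nonumber\\
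&-\frac8H\Big(2\cW\vartheta+\sum_i\kappa_i\psi_i\Big)(fg_{ab}-r_ar_b),
\end{align}
as one checks from its trace and its contraction with $r^b$. No inverse power of $f$ appears, so master fields that are regular on a future horizon give a regular metric there.

\subsection{Axial sector}
\label{sec:axial}

Let $\tilde Y^A=\epsilon^{AB}Y_B$. In the Regge--Wheeler gauge the metric is perturbed by $dy^A\to dy^A+\mathsf a\,\tilde Y^A$, the Maxwell potential by $\mathsf b\,Y$, and the maps by $\chi_i\tilde Y^A$, where $\mathsf a$ and $\mathsf b$ are one-forms on the $(t,r)$ plane. Since $\tilde Y^A$ preserves area, the quadratic action follows directly by dimensional reduction.

The curvature scalar gains $-\frac14r^2|\tilde Y|^2(d\mathsf a)^2-\frac14\mathsf a^2|\pounds_{\tilde Y}\Omega|^2$, where $(d\mathsf a)^2=(d\mathsf a)_{ab}(d\mathsf a)^{ab}$. In the shifted coframe, $\cF_{AB}$ is unchanged, $\cF_{ab}=(d\mathsf b)_{ab}Y$ and $\cF_{aA}=-(\mathsf b+q\mathsf a)_aY_A$. For the neutral sources, $\delta\nu_i=\frac12(d\chi_i-\mathsf a)^2|\tilde Y|^2$ and $s_i=\frac14\chi_i^2|\pounds_{\tilde Y}\Omega|^2$. The sphere integrals of $|\tilde Y|^2$ and $|\pounds_{\tilde Y}\Omega|^2$ are $L$ and $2L(L-2)$. Up to a positive factor we obtain
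\begin{equation}
-\mathcal L_{\rm ax}=\frac{r^4}{4}(d\mathsf a)^2+\frac{r^2}{L}(d\mathsf b)^2+r^2W_0\mathsf a^2+2(\mathsf b+q\mathsf a)^2
+\sum_{i\ne q}\big[r^2W_i(d\chi_i-\mathsf a)^2+(L-2)\tau_i\chi_i^2\big].
\end{equation}
The conserved energy is the radial integral of the right side with each $(d\mathsf v)^2$ replaced by $2(d\mathsf v)_{tr}^2$ and each $\mathsf v^2$ by $\mathsf v_t^2/f+f\mathsf v_r^2$. If $W_i>0$ and $\tau_i\ge0$, all its terms are nonnegative and hence bounded in time. No axial perturbation can then grow exponentially, provided no energy enters through the AdS boundary.

\subsection{Energy and boundary conditions}

The polar energy is $\cN[\partial_t\psi]+\cU[\psi]$, where $\cN[\psi]=\int dx\sum_Ir^2W_I\psi_I^2$ and
\begin{equation}
\cU=\int dr\,\Big\{fr^2\sum_IW_I\Big(\psi_I'+\frac{2\Theta}{rH}\Big)^2+L\sum_i\kappa_i\psi_i^2+\frac{2L}{H}\Theta^2+(L-2)\sum_i\tau_i(\psi_i-\psi_0)^2\Big\}.
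\label{eq:U}
\end{equation}
For the fluid model, and for $\ell=1$ with any $\tau_i$, set $v_I=|W_I|^{1/2}$, $u_I=rv_I\psi_I$, $\varepsilon={\rm diag}({\rm sgn}\,W_I)$ and
\begin{equation}
C={\rm diag}(c_I)+\frac2Hvv^T\varepsilon,\qquad S=\frac fr(C-1).
\end{equation}
A perturbation proportional to $e^{-i\varpi t}$ then obeys
\begin{equation}
\cP u=\varpi^2u,\qquad \cP=(-\partial_x+S)(\partial_x+S)+LFC=-\partial_x^2+V .
\label{eq:P}
\end{equation}
The operator $\varepsilon\cP$ is symmetric and has quadratic form $\cU$.

QNMs are ingoing at $r_+$ and, for $\Lambda=0$, outgoing at the other end. For ${\rm Im}\,\varpi>0$ this is equivalent to $u\in L^2(dx)$ at those ends. At the AdS boundary we impose the Dirichlet condition in the sense of the Friedrichs extension~\cite{IW}. For Eq.~\eqref{eq:P} this means that $u$ is a limit of compactly supported functions in the norm $\|u\|+\|(\partial_x+S)u\|$.

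We call the black hole \emph{stable} if no finite-energy multipole grows exponentially. When all $W_i>0$ the problem is self-adjoint, and a polar multipole is stable exactly when $\cU\ge0$ on compactly supported functions.

\subsection{Tests}

Expanding Eq.~\eqref{eq:P} gives
\begin{equation}
\frac{V_{IJ}}{F}=\delta_{IJ}\big[Lc_I+(1-c_I)(rf'-c_If)\big]+\frac{2v_Iv_J\varepsilon_J}{H}\Big[L-2f-rf'+\frac{4f\cW}{H}+2f(c_I+c_J)\Big].
\label{eq:V}
\end{equation}
Without matter, $S=-6m_0f/(r^2H)$ and $V_{00}$ is the Zerilli potential~\cite{Chandra}. With one source of positive inertia, Eq.~\eqref{eq:V} agrees with Eq.~(46) of Ref.~\cite{MS} up to the sign of $u_0$. This includes the Reissner--Nordstr\"om case. The positivity argument of Ref.~\cite{MS} uses an upper bound on the angular speed, $2f\kappa_i/W_i\le L$ in our notation. Equation~\eqref{eq:U} shows that this bound is unnecessary.

\section{Growing modes for \texorpdfstring{$\Lambda=0$}{Lambda = 0}}
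\label{sec:zero}

We first consider the region between the two horizons, with $\sigma>0$ and $\alpha>0$. Here $V$ decays exponentially as $x\to\pm\infty$, and one trial displacement works for all multipoles. We use the fluid model for $\ell\ge2$ and allow arbitrary shear moduli for $\ell=1$.

\subsection{Method}

\head{Trial displacement} Move the quintessence and the strings in opposite directions,
\begin{equation}
\psi_\sigma=g/W_\sigma,\qquad \psi_\alpha=-g/\alpha,
\label{eq:trial}
\end{equation}
with the other components zero, so that $\Theta=0$. Let $g=1$ for $|x|\le N$ and let it fall linearly to zero at $|x|=2N$. The terms of $\cU$ containing $\partial_xg$ are $O(1/N)$, so $\cU\to\int(4\eta^2f-\eta L)\,dr/W_\sigma$ as $N\to\infty$. By Eq.~\eqref{eq:bg},
\begin{equation}
(rf/W_\sigma)'=(1-r^2\rho-2\eta f)/W_\sigma ,
\end{equation}
and the left side integrates to zero between the horizons. Therefore
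\begin{equation}
\lim_{N\to\infty}\cU=-\eta\int_{r_+}^{r_c}\frac{L-2+2r^2\rho}{W_\sigma}\,dr .
\label{eq:neg}
\end{equation}
For $\beta\le0$ this is negative, and $\cP$ is self-adjoint with essential spectrum $[0,\infty)$. It thus has a negative eigenvalue, which is a growing mode.

\head{Negative PFDM inertia} For $\beta>0$, $\cN$ is indefinite and negative energy alone does not imply growth. Add an arbitrary $\psi_\beta$ to Eq.~\eqref{eq:trial}, so that $\Theta=W_\beta\psi_\beta$, and let $\cW_+=\cW-W_\beta$. Dropping the nonpositive PFDM gradient term gives
\begin{equation}
\cU\le\cU\big|_{\psi_\beta=0}-\int dr\Big(\frac{8\eta fg}{H}\Theta+\cB\,\Theta^2\Big),\qquad
\cB=\frac{L}{2|W_\beta|}-\frac{2L}{H}-\frac{4f\cW_+}{H^2}.
\label{eq:ghost}
\end{equation}
Suppose that $H>0$ and $\cB>0$ on $[r_+,r_c]$, and that
\begin{equation}
\int_{r_+}^{r_c}\frac{16\eta f^2}{H^2\cB}\,dr<\int_{r_+}^{r_c}\frac{L-2+2r^2\rho}{W_\sigma}\,dr .
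\label{eq:crit}
\end{equation}
Completing the square in Eq.~\eqref{eq:ghost} then shows that $\sup_{\psi_\beta}\cU<0$ for large $N$. Setting $g=0$ shows that $\cP_{\beta\beta}\ge0$.

For $\varpi=i\gamma$ with $\gamma>0$ we can therefore eliminate $u_\beta$. On the remaining components, labelled $+$, this leaves the self-adjoint operator
\begin{equation}
\cP_{++}+\gamma^2+V_{+\beta}(\cP_{\beta\beta}+\gamma^2)^{-1}V_{+\beta}^T .
\end{equation}
Its last term is compact and nonnegative. Hence its essential spectrum is $[\gamma^2,\infty)$, and it is positive for large $\gamma$. Its quadratic form is $\sup_{\psi_\beta}(\cU+\gamma^2\cN)$, which is negative on the trial displacement for small $\gamma$. The bottom of its spectrum is continuous in $\gamma$, so it vanishes at some $\gamma>0$, where it is an eigenvalue. This again gives a growing mode.

\subsection{Results}

It remains to verify Eq.~\eqref{eq:crit} for the reference set~\eqref{eq:ref}. On $1.7\le r\le44$ we have $f<1$, and Eq.~\eqref{eq:H} gives
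\begin{equation}
H\ge L-2+0.2+0.02r+2.5/r .
\end{equation}
Hence $H>0.6$ and $H\ge\cW_+$. Since $\sum_iW_i=0.02r+(0.1-0.3/r+0.32/r^2)>0$, the function $rH$ increases. It exceeds $4.9$ at $r=1.7$, so $|W_\beta|=0.3/r<H/16$. It follows that $\cB\ge(6L-4)/H\ge8/H$, and the left integrand of Eq.~\eqref{eq:crit} is at most $1/H<2$. The right integrand exceeds $4$, because $r^2\rho=2W_\sigma+(0.1-0.2/r+0.16/r^2)>2W_\sigma$. We have proved the following.

\head{Result 1} \emph{Let $\Lambda=0$, $\sigma>0$ and $\alpha>0$. If $\beta\le0$, or if the parameters take the reference values~\eqref{eq:ref}, the fluid model has a growing polar mode for every $\ell\ge1$. The growing dipole mode is present, with the same frequency, for every choice of the shear moduli.}

The dipole mode cannot be detected from the local sound speeds, which can all be made real by adding rigidity. A dipole displacement is a conformal motion of the sphere and produces no shear, so rigidity does not oppose it.

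\section{Growing modes in AdS and the eikonal limit}
\label{sec:eik}

We next determine the growth rates at large $\ell$ in the fluid model, for $\sigma>0$, $\alpha\ge0$ and any $\beta$, treating both regimes together. Let $\Omega_c^2$ be the supremum of $F$ over the exterior. For $\Lambda<0$ we assume $\Omega_c^2>F(\infty)=|\Lambda|/3$. Since $\Lambda$ only adds a constant to $F$, this holds for all AdS sets of Ref.~\cite{GGH}, whose $\Lambda=0$ counterparts have a photon sphere in their static region.

\subsection{Photon sphere}

Under these assumptions $F$ attains its supremum, at a radius $r_{ph}$. Equation~\eqref{eq:bg} gives $(r^4F')'=2(W-1)$ with $W=\sum_iW_i$. By Descartes' rule of signs, $rW'=2\eta W_\sigma+3\beta/(2r)-4q^2/r^2$ has at most one positive zero, where it turns positive. Thus $r^4F'$, which is positive at $r_+$, decreases on at most one interval, and its derivative is strictly negative inside that interval. The maximum of $F$ is therefore unique and nondegenerate. There
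\begin{equation}
\partial_x^2F=-2\Omega_c^2\lambda^2,\qquad \lambda=\Omega_c\sqrt{1-W(r_{ph})},
\end{equation}
and $\lambda$ is the Lyapunov exponent of the circular null orbit~\cite{Cardoso}.

We compare the coupled problem with $\cT=-\partial_x^2-\eta LF$, using the harmonic approximation theorem~\cite{Simon,DS}. Let a smooth bounded potential $U$ have a nondegenerate minimum at $x_0$ and stay bounded away from $U(x_0)$ outside each neighbourhood of $x_0$. Then, for fixed $n$, the $n$th Dirichlet eigenvalue of $-\partial_x^2+LU$ is $LU(x_0)+(2n+1)[L\,\partial_x^2U(x_0)/2]^{1/2}+O(1)$. For $\cT$ this gives
\begin{equation}
e_n=-\eta L\Omega_c^2+(2n+1)\sqrt{\eta L}\,\Omega_c\lambda+O(1).
\label{eq:en}
\end{equation}
By domain monotonicity the error is uniform over all intervals that contain a fixed compact interval $J_0$ around the photon sphere.

\subsection{Setting up the eigenvalue problem}

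In this subsection functions are real and $\langle\cdot,\cdot\rangle$ is the ordinary $L^2(dx)$ product, without $\varepsilon$. We take $L$ large. The letters $K$ and $\delta$ denote positive constants, independent of $L$ and of the interval, which may change from line to line.

\head{Inner region} On any bounded range of $r$, which for $\Lambda=0$ can be the whole exterior, $H=L+O(1)$ and $\cW=L/2+O(1)$. Equation~\eqref{eq:V} then gives
\begin{equation}
V_{00}=LF+O(1),\qquad V_{0i},V_{i0}=O(\sqrt L),\qquad V_{ij}=LFc_i\delta_{ij}+O(1).
\label{eq:inner}
\end{equation}

\head{AdS boundary region} Here $V$ is unbounded and we use the factorized form instead. Let the subscripts $s$ and $a$ denote symmetric and antisymmetric parts, and put $\cA=\partial_x+S_s$. For compactly supported $u$,
\begin{equation}
\langle u,\cP u\rangle=\|\cA u\|^2-\|S_au\|^2+L\langle u,FC_su\rangle .
\label{eq:split}
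\end{equation}
By Eq.~\eqref{eq:H}, $H=L+2W_\sigma/(1+2\eta)+O(1)$. Therefore $C_s\ge-\eta-K/L$ and $|S_a|^2\le Kr/H$. We claim that, for $u$ supported in $r>r_1$ with $r_1$ large enough,
\begin{equation}
\|S_au\|^2\le\tfrac12\|\cA u\|^2+K\|u\|^2 .
\label{eq:hardy}
\end{equation}
For $\eta\ge\frac12$ this is immediate, because $r/H$ is bounded. For $\eta<\frac12$ we use
\begin{equation}
(v_0u_0+v_\sigma u_\sigma)^2\le\Big(W_0+\frac{W_\sigma}{1+2\eta}\Big)\big[u_0^2+(1+2\eta)u_\sigma^2\big].
\end{equation}
The first factor is $H/2+O(1)$ and the other $v_i$ are bounded. Hence $C_s\le1+\eta+o(1)$ as $r\to\infty$, uniformly in $L$. Expanding $\|(\cA+\delta f/r)u\|^2\ge0$ and using $\partial_x(f/r)=[1+o(1)](f/r)^2$ gives the Hardy inequality
\begin{equation}
\|\cA u\|^2\ge\delta\int dx\,\frac{f^2}{r^2}\big[1-2\eta-\delta-o(1)\big]|u|^2 .
\end{equation}
With $\delta=\frac12-\eta$ the weight grows as $r^2$ and dominates $r/H$. This proves Eq.~\eqref{eq:hardy}.

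\head{Combined estimate} Choose a small $\delta_1>0$ and enlarge $r_1$ so that $F\le\Omega_c^2-2\delta_1$ for $r\ge r_1$. Take smooth cutoffs with $j_1^2+j_2^2=1$, where $j_1=1$ for $r\le r_1$ and $j_2=1$ for $r\ge2r_1$. For $\Lambda=0$ take $j_1\equiv1$. Localization changes $\langle u,\cP u\rangle$ by at most $K\|u\|^2$. Let $\perp$ label the components other than $\sigma$, whose leading diagonal potentials in Eq.~\eqref{eq:inner} are nonnegative. For $\gamma^2\ge\eta L(\Omega_c^2-\delta_1)$, Eqs.~\eqref{eq:inner}--\eqref{eq:hardy} give
\begin{equation}
\langle u,(\cP+\gamma^2)u\rangle\ge\langle j_1u_\sigma,(\cT+\gamma^2-K)j_1u_\sigma\rangle+\delta L\big(\|j_1u_\perp\|^2+\|j_2u\|^2\big)+\tfrac12\|\cA j_2u\|^2 .
\label{eq:coerc}
\end{equation}
The $O(\sqrt L)$ couplings were absorbed by splitting $\sqrt L\,|u_0u_i|$ into a small multiple of $Lu_0^2$ and a constant multiple of $u_i^2$.

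\head{Reduction to one component} Work first on a compact interval $J\supset J_0$ with Dirichlet ends. Setting $u_\sigma=0$ in Eq.~\eqref{eq:coerc} shows that $\|(\cP_{\perp\perp}+\gamma^2)^{-1}\|\le K/L$. Eliminating $u_\perp$ leaves
\begin{equation}
M(\gamma)=\cP_{\sigma\sigma}+\gamma^2-V_{\sigma\perp}(\cP_{\perp\perp}+\gamma^2)^{-1}V_{\perp\sigma}.
\end{equation}
Since $\varepsilon\cP$ is symmetric, $M(\gamma)$ is self-adjoint for either sign of $\beta$. Its eigenvalues $M_0(\gamma)\le M_1(\gamma)\le\dots$ are continuous in $\gamma$, and we bound them by the min--max principle.

For $u_\sigma$ supported in $J_0$, the last term of $M$ is $O(\sqrt L\cdot L^{-1}\cdot\sqrt L)=O(1)$ as a quadratic form. Testing with the first $n+1$ eigenfunctions of $\cT$ on $J_0$ gives $M_n(\gamma)\le e_n+\gamma^2+K$.

For any $u_\sigma$, let $u_\perp$ solve its own equations. Then $\langle u_\sigma,Mu_\sigma\rangle=\langle u,(\cP+\gamma^2)u\rangle$. Apply Eq.~\eqref{eq:coerc} with $j_1u_\sigma$ orthogonal to the first $n$ eigenfunctions of $\cT$ on $J$. This gives $M_n(\gamma)>0$ whenever $e_n+\gamma^2>K$.

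Hence $M_n$ has a zero, and there is a mode on $J$ with
\begin{equation}
|\gamma^2+e_n|\le K .
\label{eq:window}
\end{equation}

\head{Removal of the walls} Fix $\ell$, normalize $\|u\|=1$, and let $J$ exhaust the exterior. For these modes the left side of Eq.~\eqref{eq:coerc} vanishes. Moreover, $\gamma^2-K-\eta LF$ is at least $\delta L$ outside $J_0$ and at least $-KL$ inside it. Thus a fixed fraction of the norm stays in $J_0$, and $\|\partial_x(j_1u_\sigma)\|$ and $\|\cA j_2u\|$ stay bounded. Because $u$ solves a linear ordinary differential equation, a subsequence converges locally to a nonzero $L^2$ solution whose $\gamma$ obeys Eq.~\eqref{eq:window}. By Eq.~\eqref{eq:hardy}, the functions $j_2u$ are bounded in the Friedrichs norm. Their weak limit therefore satisfies the AdS boundary condition.

\subsection{Spectrum}

Equations~\eqref{eq:en} and~\eqref{eq:window}, with $\sqrt L=\ell+\frac12+O(1/\ell)$, complete the proof of the following statement.

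\head{Result 2} \emph{Let $\sigma>0$, and let either $\Lambda=0$, or $\Lambda<0$ with $\Omega_c^2>|\Lambda|/3$. For any $\beta$, each fixed $n=0,1,2,\dots$ and all sufficiently large $\ell$, the fluid model has a purely imaginary polar QNM with}
\begin{equation}
\varpi=i\Big[\sqrt{\eta}\;\Omega_c\Big(\ell+\frac12\Big)-\Big(n+\frac12\Big)\lambda+O(1/\ell)\Big].
\label{eq:main}
\end{equation}

The negative tangential stiffness of quintessence turns the photon-sphere barrier into a well. The inverted potential that Ferrari and Mashhoon~\cite{FM} used as a computational device is here the physical one, and its bound states are the growing modes. For $\beta\le0$ the inequality $C\ge-\eta$ also gives ${\rm Im}\,\varpi\le\sqrt{\eta L}\,\Omega_c$ for every mode and every $\ell$.

For the reference set with $\Lambda=0$, Ref.~\cite{GGH} lists $\Omega_c=0.21082$ and $\lambda=0.20199$. Changing $\Lambda$ shifts $\Omega_c^2$ by $-\Lambda/3$ and preserves $\lambda/\Omega_c$. Up to $O(1/\ell)$, Eq.~\eqref{eq:main} therefore reads
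\begin{equation}
{\rm Im}(m_0\varpi)\simeq
\begin{cases}
0.1491\,(\ell+\frac12)-0.2020\,(n+\frac12), & \Lambda=0,\\[2pt]
0.1650\,(\ell+\frac12)-0.2236\,(n+\frac12), & \Lambda=-0.03 .
\end{cases}
\end{equation}
The rates are unbounded in $\ell$, so the fluid model has no finite instability time without a short-distance cutoff. They also depend on $\sigma$ only through $\Omega_c$ and $\lambda$ at this order. Diluting the quintessence weakens its coupling to gravity, $V_{0\sigma}\propto\sqrt\sigma$, but does not switch off the growth.

\section{Rigidity, locking and the stable configurations}
\label{sec:stable}

The energy~\eqref{eq:U} also shows when the black hole is stable. Throughout this section $\beta\le0$, so that all inertias and $H$ are positive, and $\Lambda\le0$ is arbitrary.

If $\sigma=0$ and $\tau_i\ge0$, every term of $\cU$ is nonnegative, and so is the axial energy. Conversely, suppose that $\kappa_i+\tau_i<0$ on some interval. As in Ref.~\cite{MS}, a fixed $\psi_i$ supported there gives $\cU=L\int(\kappa_i+\tau_i)\psi_i^2\,dr+O(1)$, which is negative for large $\ell$. For fluid quintessence $\kappa_\sigma=-\eta W_\sigma<0$ everywhere. This settles the fluid model, including AdS black holes without a photon sphere.

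\head{Result 3} \emph{For $\beta\le0$ and $\Lambda\le0$, the fluid model is stable in all multipoles and both parities if and only if $\sigma=0$.}

By Result 1, giving rigidity to the separate sources does not in general restore stability. We therefore also lock them together, using a single map $\phi$ with $\rho_m=\rho_\alpha+\rho_\beta+\rho_\sigma$. The background is unchanged, and the Maxwell field remains independent. The locked medium has
\begin{equation}
W_m=\alpha+W_\beta+W_\sigma,\qquad \kappa_m=\tfrac12W_\beta-\eta W_\sigma>-W_m .
\end{equation}
Let $\hat H=H-2W_0+2W_q$, which by Eq.~\eqref{eq:H} does not depend on $\ell$, $q$ or $\Lambda$. Assume that throughout the exterior
\begin{equation}
\tau_m\ge\tfrac32\max(-\kappa_m,0),\qquad 2W_m^2+\kappa_m\hat H\ge0 .
\label{eq:cond}
\end{equation}
We show that the integrand of $\cU$ is then nonnegative. Only radii with $\kappa_m<0$ need attention. With $\chi=\psi_m-\psi_0$ we have $(W_0+W_m)\psi_m=\Theta-W_q\psi_q+W_0\chi$, so the Cauchy--Schwarz inequality gives
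\begin{equation}
(W_0+W_m)^2\psi_m^2\le\Big(\frac{\hat H}{2}+W_0+\frac{W_0L}{2\tau_m}\Big)\Big(\frac{2\Theta^2}{H}+W_q\psi_q^2+\frac{L-2}{L}\tau_m\chi^2\Big).
\label{eq:CS}
\end{equation}
Multiplied by $|\kappa_m|$, the three terms of the first factor are at most $W_m^2$, $2W_0W_m$ and $W_0^2$, respectively. The last bound uses $L/3\le W_0$ for $\ell\ge2$ and is trivial for $\ell=1$. The second factor is therefore at least $|\kappa_m|\psi_m^2$, which is the required inequality. The axial sector is covered by Sec.~\ref{sec:axial}.

The background condition holds for the three positive-density sets of Ref.~\cite{GGH}, which have $\beta=-0.05$, $-0.2$, $-0.4$ and otherwise the values~\eqref{eq:ref}. Indeed, for $0.05\le|\beta|\le0.4$, the bound $\ln(r/|\beta|)\le\ln(6/|\beta|)-1+r/6$ gives $\hat H\le0.4+0.02r+7.7/r$. Where $\kappa_m<0$, it follows that
\begin{align}
2W_m^2+\kappa_m\hat H&\ge2\Big(0.1+0.02r+\frac{0.075}{r}\Big)^2-\Big(0.01r-\frac{0.0375}{r}\Big)\Big(0.4+0.02r+\frac{7.7}{r}\Big)\nonumber\\
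&=\Big(0.0006r^2+\frac{0.3}{r^2}\Big)+\Big(0.004r+\frac{0.045}{r}\Big)-0.05025\nonumber\\
&\ge4\sqrt{0.00018}-0.05025>0 .
\end{align}
Where $\kappa_m\ge0$ the condition holds because $\hat H>0$.

\head{Result 4} \emph{For $\beta\le0$ and $\Lambda\le0$, the black hole with a locked medium obeying Eq.~\eqref{eq:cond} is stable in all multipoles and both parities. In particular, this holds with $\tau_m=\frac34W_\sigma$ for $m_0=1$, $\alpha=0.1$, $\sigma=0.02$, $\omega=-2/3$, $-0.4\le\beta\le-0.05$ and any nonextremal charge.}

In this example the squared angular sound speeds, $\tau_m/W_m$ and $(\kappa_m+\tau_m)/W_m$, lie between $0$ and $3/4$, and radial signals travel at the speed of light. Stabilization thus needs no superluminal matter.

\section{Conclusions}
\label{sec:conc}

We have extended the test-field analysis of Ref.~\cite{GGH} to the coupled perturbations of the metric, the Maxwell field and the three environmental sources. The polar sector is governed by the Lagrangian~\eqref{eq:Lag}, valid for any number of sources and any shear moduli.

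The absence of growing test-field modes does not carry over. If the sources keep their equations of state, every parameter set of Ref.~\cite{GGH} with $\sigma>0$ is unstable, for both $\Lambda=0$ and $\Lambda<0$. The photon-sphere quantities that describe the damped test-field spectrum also fix the growth rates, through Eq.~\eqref{eq:main}. For the $\Lambda=0$ reference black hole the instability reaches down to $\ell=1$ and survives any rigidity of the separate sources. Stable black holes exist for $\beta\le0$, either without quintessence or with a locked, rigid medium. The three $\beta<0$ geometries of Ref.~\cite{GGH} are unstable with independent sources and stable with locked ones, so no calculation that uses the metric alone can decide their stability.

These conclusions are linear and refer to the sources~\eqref{eq:action}. Matter whose response selects a radial rest frame is not covered. Condition~\eqref{eq:cond} is sufficient, and we do not claim that it is necessary. For $\sigma=0$ and $\beta>0$ the kinetic energy is indefinite, but we have not decided whether growing modes exist. The lowest unstable multipole in AdS and the damped coupled frequencies at small $\ell$ also remain to be determined. Both can be computed from Eq.~\eqref{eq:V}.

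\section*{Data availability}
This work is analytical and produced no data. The horizon radii and photon-sphere values quoted for the reference set are taken from Ref.~\cite{GGH}.

\end{document}
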